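\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Comparison of the Quantum and Classical Relaxation Times\\ of Spin Systems with Local Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

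\begin{abstract}
We consider a quantum spin system weakly coupled to reservoirs and ask whether the classical (Pauli) master equation for its populations determines the relaxation time of the full state. The known obstruction is a long arithmetic progression of energy levels. We prove that a Hamiltonian made of $m$ terms from any fixed finite set of interactions, on any graph, has no such progression longer than $\mathcal{O}(m)$. This covers the transverse--field Ising model and solves a problem of Basso, Ganguly, Sinclair, Srivastava, Stier and Vuong. It follows that the quantum and classical spectral gaps of a Davies generator agree up to a factor $\mathcal{O}(m)$ at all temperatures, which is optimal up to logarithms. We also prove a comparison of mixing times which does not require detailed balance. Finally, we show that locality alone is not sufficient: we construct a finite--range qubit chain, coupled to the reservoir through all Pauli operators of bounded weight, whose populations relax in polynomial time while its coherences survive for an exponentially long time. The proofs are based on algebraic conjugation of the spectrum and on the analysis of the block--diagonal part of the dynamics.
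\end{abstract}

\section{Introduction}

We study the approach to a stationary state of a system of $n$ quantum spins with Hamiltonian $H$, in weak contact with one or several reservoirs. Its effective dynamics is a completely positive (CP) semigroup which commutes with the free evolution \cite{Davies,AL}. The \emph{populations}, that is, the blocks of the density matrix inside the eigenspaces of $H$, then evolve independently of the \emph{coherences} between different energies. If the spectrum is simple, the populations obey the \emph{Pauli master equation} of a classical Markov chain. Since much more is known about classical chains than about quantum ones, it is useful to know when the populations determine the relaxation time of the whole state.

For a two--level atom the answer is the relation $T_{2}\leq 2T_{1}$ between the decoherence time and the population relaxation time \cite{GKS}. Lostaglio, Korzekwa and Milne \cite{LKM} obtained analogous bounds for many levels with non--degenerate Bohr frequencies. For the Davies generator of a general Hamiltonian, Temme \cite{Temme} asked when the spectral gap $\gamma$ is comparable to the gap $\gamma_{\pop}$ of the populations. He also gave a one--particle example with $d$ levels for which $\gamma/\gamma_{\pop}=\mathcal{O}(1/d)$. For a spin system, $d$ is exponential in $n$.

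The best general result is due to Basso, Ganguly, Sinclair, Srivastava, Stier and Vuong \cite{Basso}. They prove that $\gamma\geq\gamma_{\pop}/(2D)$, where $D$ is the length of the longest arithmetic progression in the spectrum of $H$, and that $D=2$ after adding a generic site--dependent field. This leaves out models with prescribed couplings, in particular translation invariant ones, except when the spectrum can be computed. They propose to show that $D$ is polynomial in $n$ for a large class of physical Hamiltonians, and name the transverse--field Ising model on arbitrary graphs as a test case. They also note that they know of no natural example in which $D$ grows faster than $n$.

Our first result solves this problem for every model with finitely many types of interaction. If $H$ is a sum of $m$ terms from a finite set $\FF$, then $D\leq 1+C_{\FF}m$ (Theorem \ref{thm AP}). The matrix entries of the interactions are arbitrary complex numbers, and nothing is assumed about the geometry. For translation invariant finite--range models this gives $D=\mathcal{O}(n)$. Level spacings can be extremely small in such systems. The point is that every nonzero spacing has an algebraic conjugate which is not small, whereas all conjugates of the energies remain of order $m$. Conjugation of eigenvalues is a familiar tool in spectral graph theory, for instance in Godsil's work on quantum walks \cite{Godsil}. We obtain from it
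\begin{equation}
\frac{\gamma_{\pop}}{2(1+C_{\FF}m)}\leq\gamma\leq\gamma_{\pop}
\label{intro gap}
\end{equation}
at every temperature and for every choice of couplings to the reservoir (Theorem \ref{thm gap}).

The comparison of \cite{Basso} relies on detailed balance, which generally fails for reservoirs at different temperatures or in the presence of incoherent pumping. Our second result needs only covariance under the free evolution. It states that coherences are halved within $36(D-1)^{2}$ population mixing times (Theorem \ref{thm T2}). The quadratic dependence on $D$ cannot be improved. For the spin systems above, the mixing time from arbitrary initial states is thus at most polynomially longer than the one from energy eigenstates.

One may wonder whether arithmetic is really needed. Local Hamiltonians such as $\sum_{j}2^{-j}Z_{j}$ have exponentially long progressions \cite{Basso}, but a reservoir acting on single spins destroys their coherences quickly. To our knowledge, no exponential separation of $\gamma$ and $\gamma_{\pop}$ was known for a local Hamiltonian with the usual local couplings to the reservoir. Our third result provides one, in dimension one and at an inverse temperature polynomial in $n$ (Theorem \ref{thm example}). The same example shows that the factor $m$ in (\ref{intro gap}) is optimal up to logarithms.

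Section \ref{sec setting} contains the setting. The bound on progressions is proven in Section \ref{sec AP}, and the two comparison theorems in Section \ref{sec comparison}. The spin chain is constructed and analyzed in Section \ref{sec example}. Section \ref{sec appendix} is an appendix with two technical estimates for this chain.

\begin{notation}[Constants and norms]\mbox{}\newline
The letters $C,c$ stand for positive finite constants which may change from line to line. They depend only on $\FF$ in Sections \ref{sec AP}--\ref{sec comparison}, and only on the integer $r$ in Sections \ref{sec example}--\ref{sec appendix}. We write $\Vert\cdot\Vert$ for the operator norm, $\Vert\cdot\Vert_{2}$ for the Hilbert--Schmidt norm, and $X,Y,Z$ for the Pauli matrices.
\end{notation}

\section{Populations, coherences and their relaxation times\label{sec setting}}

\subsection{The Hamiltonian as a sum of local interactions}

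The Hilbert space of $n$ spins is $(\mathbb{C}^{q})^{\otimes n}=\mathbb{C}^{d}$, with $q\geq2$ fixed. An \emph{interaction} is a self--adjoint operator on $(\mathbb{C}^{q})^{\otimes k}$ for some $k\in\mathbb{N}$.

\begin{definition}[$\FF$--Hamiltonians]\mbox{}\newline
Let $\FF$ be a finite set of interactions. An $\FF$--Hamiltonian with $m\geq 1$ terms is an operator $H=h_{1}+\cdots+h_{m}$, where each $h_{a}$ is an element of $\FF$ acting on an arbitrary tuple of distinct spins and as the identity on the others.
\end{definition}

\noindent Terms may be repeated, so integer coupling constants are allowed and are counted with multiplicity.

\subsection{Bohr frequencies and ladders}

Let $H$ be any self--adjoint operator on $\mathbb{C}^{d}$, $d\geq 2$, with spectrum $\sigma(H)$ and spectral projections $\Pi_{E}$. We put $\Pi_{E}=0$ for $E\notin\sigma(H)$. For $\omega\in\mathbb{R}$ define
\[
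\DD_{\omega}:=\{A:[H,A]=\omega A\},\qquad A(\omega):=\sum_{E}\Pi_{E+\omega}A\Pi_{E}\in\DD_{\omega}\ .
\]
Every operator is the sum of at most $d^{2}$ components $A(\omega)$. Since $A(\omega)$ is the time average of $\e^{-i\omega t}\e^{itH}A\e^{-itH}$, we have $\Vert A(\omega)\Vert\leq\Vert A\Vert$. The algebra $\DD:=\DD_{0}$ of block--diagonal observables describes the populations. The other spaces $\DD_{\omega}$ describe the coherences.

For $\omega\neq0$, an \emph{$\omega$--ladder} is a maximal subset of $\sigma(H)$ of the form $\{E,E+\omega,\ldots,E+(\ell-1)\omega\}$. These sets partition $\sigma(H)$. We denote by $D_{\omega}$ the largest length $\ell$ of an $\omega$--ladder and set
\[
D(H):=\max_{\omega\neq0}D_{\omega}\ .
\]

\subsection{Covariant semigroups}

We work in the Heisenberg picture. A semigroup $T_{t}=\e^{t\LL}$ of unital CP maps is \emph{covariant} if it leaves every $\DD_{\omega}$ invariant. For self--adjoint $A$, let $\osc(A):=\max\sigma(A)-\min\sigma(A)$. This seminorm does not increase under unital positive maps. Define
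\begin{align*}
t_{\mix}&:=\inf\{t\geq0:\osc(T_{t}A)\leq\tfrac12\osc(A)\text{ for all }A=A^{\ast}\},\\
t_{\pop}&:=\inf\{t\geq0:\osc(T_{t}A)\leq\tfrac12\osc(A)\text{ for all }A=A^{\ast}\in\DD\}.
\end{align*}
By duality, $t_{\mix}$ is the first time at which any two initial states have come within trace distance $1/2$. The time $t_{\pop}\leq t_{\mix}$ has the same meaning for initial states commuting with $H$.

\subsection{Davies generators and the Pauli master equation}

Fix $\beta\geq0$ and a finite set $\mathcal{S}$ of \emph{jump operators} which is closed under adjoints. Let $G\geq0$ satisfy $G(\nu)=\e^{-\beta\nu}G(-\nu)$. The Davies generator is
\begin{equation}
\LL(A):=\sum_{S\in\mathcal{S}}\sum_{\nu}G(\nu)\Big(S(\nu)^{\ast}AS(\nu)-\tfrac12\{S(\nu)^{\ast}S(\nu),A\}\Big).
\label{Davies}
\end{equation}
It generates a covariant semigroup and is self--adjoint for the scalar product $\langle A,B\rangle_{\rho}:=\Tr(\rho A^{\ast}B)$, where $\rho:=\e^{-\beta H}/\Tr(\e^{-\beta H})$ is the Gibbs state \cite{AL}. The spaces $\DD_{\omega}$ are mutually orthogonal. Expanding the commutators gives
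\begin{equation}
\LL(A^{\ast}A)-\LL(A^{\ast})A-A^{\ast}\LL(A)=\sum_{S,\nu}G(\nu)[S(\nu),A]^{\ast}[S(\nu),A]\geq0\ ,
\label{dissipation}
\end{equation}
and hence
\begin{equation}
\EE(A):=-\langle A,\LL A\rangle_{\rho}=\frac12\sum_{S,\nu}G(\nu)\big\Vert[S(\nu),A]\rho^{1/2}\big\Vert_{2}^{2}\ .
\label{Dirichlet}
\end{equation}
The \emph{spectral gap} $\gamma$ is the minimum of $\EE(A)/\langle A,A\rangle_{\rho}$ over all $A\neq0$ with $\Tr(\rho A)=0$. The \emph{population gap} $\gamma_{\pop}\geq\gamma$ is the same minimum restricted to $A\in\DD$.

Because $\LL$ commutes with taking adjoints, the second minimum is attained at a self--adjoint $A\in\DD$. Such an operator has the form $\sum_{a}F(a)|\psi_{a}\rangle\langle\psi_{a}|$ in some orthonormal eigenbasis $H\psi_{a}=E_{a}\psi_{a}$. With $\pi_{a}:=\langle\psi_{a},\rho\psi_{a}\rangle$, Equation (\ref{Dirichlet}) becomes
\begin{equation}
\EE(F)=\frac12\sum_{a,a'}\pi_{a}R_{aa'}\big(F(a)-F(a')\big)^{2},\quad
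R_{aa'}:=G(E_{a'}-E_{a})\sum_{S\in\mathcal{S}}|\langle\psi_{a'},S\psi_{a}\rangle|^{2}.
\label{Pauli}
\end{equation}
The $R_{aa'}$ are the rates of the Pauli master equation, and they are reversible for $\pi$. As observed in \cite{Temme,Basso}, $\gamma_{\pop}$ is thus the gap of this classical chain, minimized over the eigenbasis if the spectrum is degenerate.

\section{Arithmetic progressions in the energy spectrum\label{sec AP}}

Let $t_{1},\ldots,t_{s}\in\mathbb{C}$ be algebraically independent over $\mathbb{Q}$, where $s=0$ is allowed. Set $\mathcal{A}:=\mathbb{Z}[t_{1},\ldots,t_{s}]$, and let $\bar{\mathcal{A}}$ be the ring of all complex numbers which are integral over $\mathcal{A}$. We call a ring homomorphism $\varsigma:\bar{\mathcal{A}}\rightarrow\mathbb{C}$ a \emph{conjugation} if $|\varsigma(t_{i})|=1$ for all $i$. For $s=0$ these are the Galois conjugations of the algebraic integers.

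\begin{lemma}[Size of conjugates]\label{lemma conj}\mbox{}\newline
Let $y\in\bar{\mathcal{A}}$. Then $\sup_{\varsigma}|\varsigma(y)|<\infty$. If $y\neq0$, there is a conjugation with $|\varsigma(y)|\geq1$.
\end{lemma}

\begin{proof}
The ring $\mathcal{A}$ is factorial, hence integrally closed. So the monic minimal polynomial $\mu$ of $y$ over the fraction field of $\mathcal{A}$ has coefficients in $\mathcal{A}$. For $z$ in the torus $\{|z_{1}|=\cdots=|z_{s}|=1\}$, let $\mu_{z}$ be the monic complex polynomial obtained by substituting $z_{i}$ for $t_{i}$. Its coefficients are bounded uniformly in $z$, and so are its roots. Every $\varsigma(y)$ is such a root, which proves the first assertion.

If $y\neq0$, the constant coefficient of $\mu$ is a nonzero polynomial in $t_{1},\ldots,t_{s}$ with integer coefficients. By Parseval's identity, $|\mu_{z}(0)|\geq1$ for some $z$ in the torus. Then $\mu_{z}$ has a root $\zeta$ with $|\zeta|\geq1$. Division by the monic polynomial $\mu$ shows that $\mathcal{A}[y]\cong\mathcal{A}[x]/(\mu)$. Thus $t_{i}\mapsto z_{i}$, $y\mapsto\zeta$ defines a homomorphism $\mathcal{A}[y]\rightarrow\mathbb{C}$. A homomorphism from a ring into an algebraically closed field extends to every integral extension of that ring \cite[Chapter 5, Exercise 2]{AM}. The extension to $\bar{\mathcal{A}}$ is the required conjugation.
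\end{proof}

\begin{theorem}[Absence of long arithmetic progressions]\label{thm AP}\mbox{}\newline
For every finite set $\FF$ of interactions there is $C_{\FF}<\infty$ such that every $\FF$--Hamiltonian with $m$ terms satisfies
\[
D(H)\leq1+C_{\FF}\,m\ .
\]
\end{theorem}

\begin{proof}
Choose a transcendence basis $t_{1},\ldots,t_{s}$ of the field generated by the finitely many matrix entries of the elements of $\FF$. Each entry $y$ solves a polynomial equation with coefficients in $\mathcal{A}$. Multiplying $y$ by the leading coefficient gives an element of $\bar{\mathcal{A}}$. Hence there is a nonzero $p\in\mathcal{A}$ such that $ph$ has entries in $\bar{\mathcal{A}}$ for all $h\in\FF$. We apply conjugations to matrices entry by entry and define
\[
C_{\FF}:=2\max_{h\in\FF}\ \sup_{\varsigma}\Vert\varsigma(ph)\Vert\ .
\]
This number is finite by Lemma \ref{lemma conj}. Conjugation commutes with sums, with permutations of the spins and with tensoring by the identity. Therefore $\Vert\varsigma(pH)\Vert\leq C_{\FF}m/2$.

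Let $E\in\sigma(H)$. The number $pE$ is a root of the characteristic polynomial of $pH$, which is monic with coefficients in $\bar{\mathcal{A}}$. Thus $pE\in\bar{\mathcal{A}}$. Applying $\varsigma$ to the characteristic equation shows that $\varsigma(pE)$ is an eigenvalue of $\varsigma(pH)$. This matrix need not be self--adjoint, but in any case $|\varsigma(pE)|\leq\Vert\varsigma(pH)\Vert$.

Now take an $\omega$--ladder $E,\ldots,E+(\ell-1)\omega$ with $\ell\geq2$. Then $p\omega$ is a nonzero element of $\bar{\mathcal{A}}$. By Lemma \ref{lemma conj} we can choose $\varsigma$ with $|\varsigma(p\omega)|\geq1$, and we obtain
\begin{equation}
\ell-1\leq\big|\varsigma\big(p(E+(\ell-1)\omega)\big)-\varsigma(pE)\big|\leq2\Vert\varsigma(pH)\Vert\leq C_{\FF}m\ .
\label{AP estimate}
\end{equation}
\end{proof}

The order $m$ is attained by $H=\sum_{i\leq m}Z_{i}$. In concrete cases the constant is explicit.

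\begin{corollary}[Transverse--field Ising model on any graph]\label{cor Ising}\mbox{}\newline
Let $H=-\sum_{\{i,j\}}Z_{i}Z_{j}-g\sum_{i}X_{i}$, where the first sum runs over the $M$ edges of an arbitrary graph with $n$ vertices. For every $g\in\mathbb{R}$ there is $C_{g}<\infty$, independent of the graph, such that $D(H)\leq1+C_{g}(M+n)$. One can take $C_{g}=2$ if $g$ is transcendental, and $C_{g}=2\max\{|a|,|b|\}$ if $g=a/b$ with $a,b\in\mathbb{Z}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm AP} to $\FF=\{-Z\otimes Z,-gX\}$. For transcendental $g$ take $t_{1}=g$ and $p=1$. For $g=a/b$ take $s=0$ and $p=b$.
\end{proof}

\noindent In particular, $D(H)=\mathcal{O}(n^{2})$ on all graphs and $D(H)=\mathcal{O}(n)$ on graphs of bounded degree. We do not claim that $C_{g}$ is bounded uniformly over algebraic $g$.

\section{From the populations to the full dynamics\label{sec comparison}}

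\subsection{Reservoirs in thermal equilibrium}

The next lemma is due to Basso et al.\ \cite{Basso}. For completeness we give a short proof. It uses their estimate on supports, with $AA^{\ast}$ in place of $|A^{\ast}|$ as test observable.

\begin{lemma}[Comparison of gaps \cite{Basso}]\label{lemma Basso}\mbox{}\newline
Every Davies generator satisfies $\gamma\geq\gamma_{\pop}/(2D(H))$.
\end{lemma}

\begin{proof}
It suffices to bound $\lambda$ from below when $\LL A=-\lambda A$ with $0\neq A\in\DD_{\omega}$ and $\omega\neq0$. Replacing $A$ by $A^{\ast}$ if necessary, we assume $\omega>0$. Let $B:=AA^{\ast}\in\DD$, and let $P\in\DD$ be the projection onto its range. By (\ref{dissipation}), $\LL B\geq-2\lambda B$. Since $\rho B\geq0$, it follows that $\EE(B)\leq2\lambda\Tr(\rho B^{2})$. The Cauchy--Schwarz inequality gives $\Tr(\rho B)^{2}\leq\Tr(\rho P)\Tr(\rho B^{2})$. Consequently,
\[
\gamma_{\pop}\big(1-\Tr(\rho P)\big)\leq2\lambda\ .
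\]
Put $p_{E}:=\Tr(\rho\Pi_{E})$. The rank of $\Pi_{E+\omega}P$ is at most the smaller of the ranks of $\Pi_{E}$ and $\Pi_{E+\omega}$. As $\beta\omega\geq0$, we get $\Tr(\rho\Pi_{E+\omega}P)\leq\min\{p_{E},p_{E+\omega}\}$. Along an $\omega$--ladder, these minima add up to at most the total weight of the ladder minus its largest $p_{E}$. Hence $\Tr(\rho P)\leq1-1/D_{\omega}$.
\end{proof}

Together with Theorem \ref{thm AP}, this yields:

\begin{theorem}[The Pauli master equation determines the gap]\label{thm gap}\mbox{}\newline
Let $H$ be an $\FF$--Hamiltonian with $m$ terms. For all $\beta\geq0$, all sets $\mathcal{S}$ of jump operators and all rates $G$,
\[
\frac{\gamma_{\pop}}{2(1+C_{\FF}m)}\leq\gamma\leq\gamma_{\pop}\ .
\]
\end{theorem}

\subsection{Dynamics without detailed balance}

For a general covariant semigroup there is no variational principle for the gap, and the stationary state need not be faithful. We therefore work in operator norm. For a unital CP map $\Phi$, let
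\[
\Gamma(A,B):=\Phi(A^{\ast}B)-\Phi(A)^{\ast}\Phi(B)\ .
\]
If $\Phi(A)=V^{\ast}(A\otimes\one)V$ is a Stinespring dilation, then $\Gamma(A,B)=V^{\ast}(A\otimes\one)^{\ast}(\one-VV^{\ast})(B\otimes\one)V$. So the $2\times2$ block matrix $(\Gamma(A_{i},A_{j}))_{i,j}$ is positive, and it stays positive under any CP map $\Psi$. For all vectors $\chi,\psi$ we thus have
\begin{equation}
|\langle\chi,\Psi(\Gamma(A,B))\psi\rangle|^{2}\leq\langle\chi,\Psi(\Gamma(A,A))\chi\rangle\,\langle\psi,\Psi(\Gamma(B,B))\psi\rangle\ .
\label{CS}
\end{equation}
Janssens \cite{Janssens} used this type of inequality, applied to a commutator, to prove bounds relating measurement and disturbance. We combine it with a Poisson equation for the position along the ladders.

\begin{theorem}[Decoherence time versus population relaxation time]\label{thm T2}\mbox{}\newline
Let $H$ be any Hamiltonian on $\mathbb{C}^{d}$ and $\{T_{t}\}_{t\geq0}$ a covariant semigroup with $t_{\pop}<\infty$.\newline
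\emph{(i)} If $\omega\neq0$, $A\in\DD_{\omega}$ and $t\geq36(D_{\omega}-1)^{2}t_{\pop}$, then $\Vert T_{t}A\Vert\leq\frac12\Vert A\Vert$.\newline
\emph{(ii)} One has $t_{\mix}\leq36\,D(H)^{2}\lceil\log_{2}(8d^{2})\rceil\,t_{\pop}$. In particular, for an $\FF$--Hamiltonian with $m$ terms on $n$ spins,
\[
t_{\pop}\leq t_{\mix}\leq C\,m^{2}n\,t_{\pop}\ .
\]
\end{theorem}

\begin{proof}
(i) Assume that $\Vert A\Vert=1$, so that $\kappa:=D_{\omega}-1\geq1$. Set $\Phi:=T_{t_{\pop}}$. Let $K:=\sum_{E}k(E)\Pi_{E}$, where $k(E)\in\{0,\ldots,\kappa\}$ is the position of $E$ in its $\omega$--ladder. Then $[K,A']=A'$ for all $A'\in\DD_{\omega}$.

The convex hulls of the spectra of $\Phi^{l}K$, $l\geq0$, are nested intervals of lengths at most $2^{-l}\kappa$. If $k_{\infty}$ is their common point, the series $\sum_{l\geq0}(\Phi^{l}K-k_{\infty}\one)$ converges to an operator of oscillation at most $2\kappa$. Subtracting a multiple of $\one$, we obtain a self--adjoint $B$ with
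\[
\Vert B\Vert\leq\kappa\ ,\qquad\Phi B=B-K+k_{\infty}\one\ .
\]
Since $A_{l}:=\Phi^{l}A$ belongs to $\DD_{\omega}$, the definition of $\Gamma$ gives
\[
\Phi([B,A_{l}])=[B,A_{l+1}]-A_{l+1}+\Gamma(B,A_{l})-\Gamma(A_{l}^{\ast},B)\ .
\]
Apply $\Phi^{J-1-l}$ and sum over $l=0,\ldots,J-1$. The commutators telescope:
\begin{equation}
JA_{J}=[B,A_{J}]-\Phi^{J}([B,A])+\sum_{l=0}^{J-1}\Phi^{J-1-l}\big(\Gamma(B,A_{l})-\Gamma(A_{l}^{\ast},B)\big)\ .
\label{telescope}
\end{equation}
The first two terms have norm at most $2\kappa$ each. For the others, note that $\Gamma(B,B)\leq\kappa^{2}\one$ and
\[
\sum_{l=0}^{J-1}\Phi^{J-1-l}(\Gamma(A_{l},A_{l}))=\Phi^{J}(A^{\ast}A)-A_{J}^{\ast}A_{J}\leq\one\ ,
\]
with the same bound for $A^{\ast}$ in place of $A$. By (\ref{CS}) and the Cauchy--Schwarz inequality in $l$, each of the two sums in (\ref{telescope}) has norm at most $\kappa\sqrt{J}$. For $J=36\kappa^{2}$ we conclude that
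\[
\Vert A_{J}\Vert\leq\frac{4\kappa}{J}+\frac{2\kappa}{\sqrt{J}}\leq\frac19+\frac13<\frac12\ .
\]
The bound persists at later times because $T_{t}$ is a contraction.

(ii) Let $0\leq A\leq\one$, $s:=\lceil\log_{2}(8d^{2})\rceil$ and $t:=36D(H)^{2}s\,t_{\pop}$. Iterating (i) for each component $A(\omega)$ gives
\[
\osc(T_{t}A)\leq\osc(T_{t}A(0))+2\sum_{\omega\neq0}\Vert T_{t}A(\omega)\Vert\leq2^{-s}+2d^{2}2^{-s}\leq\tfrac12\ .
\]
The last assertion follows from Theorem \ref{thm AP} and $d=q^{n}$.
\end{proof}

\begin{remark}[Optimality of the quadratic dependence]\mbox{}\newline
Take $H=\sum_{k=0}^{D-1}k|k\rangle\langle k|$ and $|\theta\rangle:=\sum_{k}\e^{ik\theta}|k\rangle$. Let $v$ be the unit vector with $v_{k}$ proportional to $\sin(\pi(k+1)/(D+1))$, which is the phase optimized state of \cite{SP}. The map
\[
\Psi(A):=\frac{1}{2\pi}\int_{0}^{2\pi}\langle\e^{i\theta H}v,A\,\e^{i\theta H}v\rangle\,|\theta\rangle\langle\theta|\,\mathrm{d}\theta
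\]
is unital, CP and covariant, and it sends $\DD$ into $\mathbb{C}\one$. So $T_{t}=\e^{t(\Psi-\mathrm{id})}$ has $t_{\pop}=\ln2$. The shift $A=\sum_{k}|k+1\rangle\langle k|$ satisfies $\Psi(A)=\cos(\pi/(D+1))A$. Hence $\Vert T_{t}A\Vert>\frac12\Vert A\Vert$ for all $t<2\pi^{-2}(D+1)^{2}t_{\pop}$.
\end{remark}

\section{A spin chain with exponentially slow decoherence\label{sec example}}

We now show that Theorems \ref{thm gap} and \ref{thm T2} (ii) have no polynomial analogue for local Hamiltonians with arbitrary coupling constants. We use the Metropolis rates $G(\nu)=\min\{1,\e^{-\beta\nu}\}$. A \emph{Pauli string of weight $w$} is a product of Pauli matrices on $w$ distinct qubits.

\begin{theorem}[Exponential separation of the two gaps]\label{thm example}\mbox{}\newline
Fix $r\in\mathbb{N}$. For every $L\geq2$, consider a chain of $L$ cells with $(r+1)^{2}+2$ qubits each, and let $n$ be the total number of qubits. There are an inverse temperature $\beta\leq Cn^{3}$ and a Hamiltonian $H$, which is a sum of at most $4L$ terms of norm at most one acting on at most five consecutive cells, with the following property. For every set $\mathcal{S}$ of Pauli strings of weight at most $r$ which contains all those of weight one,
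\[
\gamma_{\pop}\geq c\,n^{-3}\qquad\text{and}\qquad\gamma\leq C\,n^{r+1}\,2^{-L}\ .
\]
\end{theorem}

\subsection{Methodology}

The chain stores two $L$--bit integers $x$ and $y$. Its low--energy states $|k\rangle$ are the uniform superpositions of all pairs with $x+y=k$, and a weak field arranges them into one exponentially long ladder. The register $y$ is hidden in an error detecting code, so that at low energy the reservoir only acts on $x$. It changes $k$ by powers of two, which mixes the populations rapidly. On the other hand, the distribution of $x$ hardly changes when $k$ is increased by one. The shift $|k\rangle\mapsto|k+1\rangle$ therefore almost commutes with all jump operators. To prevent the populations from being trapped in excited states, we add control qubits which can switch the interactions off and on again.

Charges with exponentially growing weights appear in \cite{Sala}. Ground spaces with one state per value of such a charge were found in the quantum breakdown models of Hu, Han and Lian \cite{HL,HHL}, and the states $|k\rangle$ also resemble the covariant approximate codes of \cite{Faist}. The role of local energy minima for thermal dynamics is studied in \cite{CHPZ}. We use no result of these papers.

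\subsection{Definition of the chain}

Cell $j\in\{1,\ldots,L\}$ consists of a control qubit $z_{j}$, a qubit $x_{j}$, and $r+1$ groups of $r+1$ qubits. The groups encode one logical qubit $y_{j}$ through Shor's code \cite{Shor}:
\[
|\pm\rangle_{y}:=\Big(\tfrac{1}{\sqrt2}\big(|0\cdots0\rangle\pm|1\cdots1\rangle\big)\Big)^{\otimes(r+1)},\qquad|0\rangle_{y},|1\rangle_{y}:=\tfrac{1}{\sqrt2}\big(|+\rangle_{y}\pm|-\rangle_{y}\big).
\]
A Pauli string of weight at most $r$ leaves one group untouched, and it misses at least one qubit of every group. The first fact makes its matrix element between $|+\rangle_{y}$ and $|-\rangle_{y}$ vanish. The second makes its two diagonal elements equal. Its compression to the code space is thus a scalar of modulus at most one.

The symbols $z_{j},x_{j},y_{j}$ also denote the projections onto $|1\rangle$ of the corresponding qubits, with $y_{j}=0$ on the orthogonal complement of the code space.

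Let $|+\rangle_{x}:=(|0\rangle+|1\rangle)/\sqrt2$. The vector $|+\rangle_{x}|+\rangle_{y}$ spans the joint $+1$ eigenspace of $b:=(r+1)^{2}+1$ commuting Pauli strings, which we call \emph{checks}. They are $X$ on $x_{j}$ and, in each group, $X_{1}\cdots X_{r+1}$ and $Z_{1}Z_{i}$ for $2\leq i\leq r+1$. For each check, some one--qubit Pauli matrix anticommutes with it and commutes with all the others. These are $Z$ on $x_{j}$, $Z_{1}$ and $X_{i}$, respectively. Let $u_{j}$ be the operator counting the violated checks of cell $j$, so $0\leq u_{j}\leq b$.

A \emph{configuration} of an interval $I$ of cells is a product vector labeled by bits $(x_{j},y_{j})_{j\in I}$. Its \emph{charge} is $\sum_{j\in I}2^{j-1}(x_{j}+y_{j})$. For each value of the charge, form the normalized sum of all configurations with this charge. Let $P_{I}$ project onto the span of these vectors and act as the identity on all other qubits. If $I\subset I'$, then $P_{I}P_{I'}=P_{I'}$. For $I=[1,\ell]$ we denote the vectors by $|k\rangle_{\ell}$, $0\leq k\leq2^{\ell+1}-2$, and we put
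\[
P_{\ell}:=P_{[1,\ell]},\qquad h_{j}:=\one-P_{[\max\{1,j-4\},j]},\qquad H_{\ell}:=\sum_{j\leq\ell}h_{j},\qquad N_{\ell}:=\sum_{j\leq\ell}2^{j-1}(x_{j}+y_{j}).
\]
By convention $P_{\ell}=\one$ for $\ell\leq0$. The operators $P_{\ell}$, $H_{\ell}$ and $N_{\ell}$ commute, and $H_{\ell}P_{\ell}=0$.

\begin{lemma}[Gap above the ladder]\label{lemma martingale}\mbox{}\newline
For all $\ell$, one has $H_{\ell}\geq\frac{1}{25}(\one-P_{\ell})$.
\end{lemma}

\noindent The proof is postponed to Section \ref{sec martingale}. With
\[
Q:=2^{L},\qquad\delta:=\frac{1}{50(b+2)L^{2}},\qquad\beta:=\frac{20n}{\delta},\qquad\omega:=\frac{1}{2Q\beta}\ ,
\]
the Hamiltonian of the chain is
\begin{align}
H&:=\sum_{j=1}^{L}z_{j}h_{j}+\delta U+\omega\sum_{j=1}^{L}2^{j-1}z_{j}(x_{j}+y_{j}),\label{def H}\\
U&:=\sum_{j=1}^{L}(1-z_{j})(1+u_{j})+(b+2)\sum_{j=2}^{L}(L+1-j)(1-z_{j-1})z_{j}\ .\notag
\end{align}
All terms are positive and commute with every $z_{j}$. We have $\delta U\leq1/50$, and the last sum in (\ref{def H}), including the factor $\omega$, has norm less than $\beta^{-1}\leq\delta/20$. In particular $\Vert H\Vert\leq L+1$.

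Set $\bar k:=2Q-2$ and $|k\rangle:=|k\rangle_{L}\otimes|1\cdots1\rangle_{z}$ for $0\leq k\leq\bar k$. We call the span of these vectors the \emph{band}. They are eigenvectors of $H$ with energies $\omega k<\beta^{-1}$. All other energies are at least $\delta$: we have $U\geq1$ as soon as some $z_{j}=0$, and otherwise Lemma \ref{lemma martingale} applies. Every orthonormal eigenbasis therefore contains the vectors $|k\rangle$ up to phases, and
\begin{equation}
\e^{-1}\pi_{0}\leq\pi_{k}\leq\pi_{0}\quad\text{in the band},\qquad\pi_{a}\leq\e^{-20n}\pi_{0}\quad\text{outside}.
\label{weights}
\end{equation}

\subsection{Fast relaxation of the populations}

By (\ref{Dirichlet}), $\gamma_{\pop}$ can only increase with $\mathcal{S}$. In this subsection $\mathcal{S}$ is therefore the set of the $3n$ one--qubit Pauli matrices. We write $(\cdot)_{+}$ for the positive part.

\begin{lemma}[Absence of local minima]\label{lemma downhill}\mbox{}\newline
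Let $\psi$ be a unit eigenvector of $H$ with energy $E$, orthogonal to the band. Then
\[
\mathcal{I}(\psi):=\sum_{S\in\mathcal{S}}\langle S\psi,(E-H)_{+}S\psi\rangle\geq\delta/5\ .
\]
\end{lemma}

\begin{proof}
Each operator $S(E-H)_{+}S$ commutes with all $z_{j}$. We may thus assume that the controls have definite values in $\psi$. If $z_{j}=1$ and $S$ is the matrix $X$ on this control, then
\begin{align}
\mathcal{I}(\psi)&\geq\langle\psi,(H-SHS)\psi\rangle\notag\\
&\geq\langle\psi,h_{j}\psi\rangle-\delta\big(b+1+(b+2)(L-j)\big)+\delta(b+2)(L+1-j)(1-z_{j-1}),
\label{switch off}
\end{align}
with the convention $z_{0}:=1$. If $z_{j-1}=0$ and $z_{j}=1$ for some $j$, the right side is at least $\delta$.

It remains to treat $z_{1}=\cdots=z_{\ell}=1$ and $z_{\ell+1}=\cdots=z_{L}=0$, where $0\leq\ell\leq L$. In this sector
\[
H=H_{\ell}+\omega N_{\ell}+\delta(L-\ell)+\delta u\ ,\qquad u:=\sum_{j>\ell}u_{j}\ ,
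\]
and the summands commute. The energies are below $1/25$ on the range of $P_{\ell}$, and at least $1/25$ on its kernel. Hence $P_{\ell}\psi\in\{0,\psi\}$. If $P_{\ell}\psi=\psi$, then $u$ has a definite value because $0\leq\omega N_{\ell}<\delta$. There are three cases.

(a) $P_{\ell}\psi=0$. By Lemma \ref{lemma martingale}, $\langle\psi,h_{j}\psi\rangle\geq1/(25L)$ for some $j\leq\ell$. Then (\ref{switch off}) gives $\mathcal{I}(\psi)\geq1/(25L)-\delta(b+2)L=1/(50L)\geq\delta$.

(b) $P_{\ell}\psi=\psi$ and $u\geq1$. Take a check in a cell $j>\ell$ and the one--qubit Pauli matrix which flips only this check. It maps the component of $\psi$ violating the check to energy $E-\delta$, and the other component to energy $E+\delta$. Summing over the checks gives $\mathcal{I}(\psi)\geq\delta u\geq\delta$.

(c) $P_{\ell}\psi=\psi$ and $u=0$. Then $\ell<L$, since $\psi$ is orthogonal to the band. Apart from the controls,
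\[
\psi=\sum_{k}\psi_{k}|k\rangle_{\ell}\otimes(|+\rangle_{x}|+\rangle_{y})^{\otimes(L-\ell)}\ .
\]
Let $w:=2^{\ell}$. The first $\ell$ cells carry a charge of at most $2w-2$. Hence
\[
|k\rangle_{\ell}\,|00\rangle=|k\rangle_{\ell+1}\quad\text{if }k<w,\qquad|k\rangle_{\ell}\,|11\rangle=|k+2w\rangle_{\ell+1}\quad\text{if }k\geq w\ .
\]
These vectors are orthonormal, and both $|00\rangle$ and $|11\rangle$ have overlap $1/2$ with $|+\rangle_{x}|+\rangle_{y}$. Bessel's inequality yields $\Vert P_{\ell+1}\psi\Vert^{2}\geq1/4$. Let $S$ flip the control $z_{\ell+1}$. In the new sector $P_{\ell+1}$ commutes with $H$, and $P_{\ell+1}S\psi$ only contains energies below $\delta(L-\ell-1)+\beta^{-1}\leq E-\delta+\beta^{-1}$. Thus $\mathcal{I}(\psi)\geq(\delta-\beta^{-1})/4\geq\delta/5$.
\end{proof}

The populations are thus driven into the band. Inside the band they mix quickly, as the following estimate shows. It is proven in Section \ref{sec band}.

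\begin{lemma}[Poincar\'e inequality in the band]\label{lemma band}\mbox{}\newline
For every eigenbasis and every real function $F$ on it, there is $F_{1}\in\mathbb{R}$ such that
\[
\sum_{k=0}^{\bar k}\pi_{k}(F(k)-F_{1})^{2}\leq CL\,\EE(F)\ .
\]
\end{lemma}

We combine the two lemmata by the Lyapunov function method of \cite{BBCG}.

\begin{lemma}[Lower bound on the population gap]\label{lemma lower}\mbox{}\newline
One has $\gamma_{\pop}\geq cL^{-3}$.
\end{lemma}

\begin{proof}
Fix an eigenbasis and let $W_{a}:=1+E_{a}\in[1,L+2]$. Transitions to lower energy have $G=1$, and $\nu\e^{-\beta\nu}\leq(\e\beta)^{-1}$ for $\nu>0$. Therefore
\[
(RW)_{a}:=\sum_{a'}R_{aa'}(W_{a'}-W_{a})\leq-\mathcal{I}(\psi_{a})+\frac{3n}{\e\beta}\leq-\mathcal{I}(\psi_{a})+\frac{\delta}{10}\ .
\]
By Lemma \ref{lemma downhill}, $-(RW)_{a}/W_{a}$ is at least $\delta/(10(L+2))$ outside the band. It is at least $-\delta/10$ inside. For any real $F$,
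\[
(W_{a}-W_{a'})\Big(\frac{F(a)^{2}}{W_{a}}-\frac{F(a')^{2}}{W_{a'}}\Big)\leq(F(a)-F(a'))^{2}\ .
\]
Multiplying by $\pi_{a}R_{aa'}/2$, summing and using reversibility, we get $-\sum_{a}\pi_{a}F(a)^{2}(RW)_{a}/W_{a}\leq\EE(F)$. Hence
\[
\frac{\delta}{10(L+2)}\sum_{a\notin\text{band}}\pi_{a}F(a)^{2}\leq\EE(F)+\frac{\delta}{10}\sum_{k=0}^{\bar k}\pi_{k}F(k)^{2}\ .
\]
Apply this to $F-F_{1}$ and use Lemma \ref{lemma band} together with $\delta^{-1}\leq CL^{2}$. It follows that $\sum_{a}\pi_{a}(F(a)-F_{1})^{2}\leq CL^{3}\EE(F)$. The left side dominates the variance of $F$, and the constant does not depend on the eigenbasis.
\end{proof}

\subsection{Slow relaxation of the coherences}

\begin{lemma}[Upper bound on the spectral gap]\label{lemma upper}\mbox{}\newline
If $\mathcal{S}$ consists of Pauli strings of weight at most $r$, then $\gamma\leq Cn^{r+1}2^{-L}$.
\end{lemma}

\begin{proof}
We test (\ref{Dirichlet}) with the shift $A:=\sum_{k<\bar k}|k+1\rangle\langle k|\in\DD_{\omega}$. It satisfies $\Tr(\rho A)=0$ and $\langle A,A\rangle_{\rho}=\sum_{k<\bar k}\pi_{k}\geq\bar k\pi_{0}/\e$. Let $P$ be the projection onto the band and $P^{\bot}:=\one-P$. For $S\in\mathcal{S}$,
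\begin{equation}
[S(\nu),A]=[PS(\nu)P,A]+P^{\bot}S(\nu)A-AS(\nu)P^{\bot}\ .
\label{three terms}
\end{equation}
The three terms lie in different blocks, so their contributions to (\ref{Dirichlet}) add up.

In the second term only frequencies $\nu\geq\delta-\beta^{-1}$ occur. Since $S$ is unitary,
\[
\sum_{\nu}G(\nu)\Vert P^{\bot}S(\nu)A\rho^{1/2}\Vert_{2}^{2}\leq\e^{1-20n}\langle A,A\rangle_{\rho}\ .
\]
For the third term we use $G\leq1$ and (\ref{weights}):
\[
\sum_{\nu}G(\nu)\Vert AS(\nu)P^{\bot}\rho^{1/2}\Vert_{2}^{2}\leq\e^{-20n}\pi_{0}\,\bar k\leq\e^{1-20n}\langle A,A\rangle_{\rho}\ .
\]
The commutators $[PS(\nu)P,A]$ belong to the Hilbert--Schmidt orthogonal spaces $\DD_{\nu+\omega}$. The first term therefore contributes at most $\pi_{0}\Vert[PSP,A]\Vert_{2}^{2}$.

On the band the controls are fixed and every $y_{j}$ is in the code space. So $PSP$ equals $PS_{x}P$ times a scalar of modulus at most one, where $S_{x}$ is the part of $S$ acting on the register $x$. It acts on a set $J$ of at most $r$ bits. Up to phases, $S_{x}$ is a sum of $2^{|J|}$ operators $|\xi'\rangle\langle\xi|$ with $\xi,\xi'\in\{0,1\}^{J}$.

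Let $p_{\xi}(k)$ be the fraction of the configurations of charge $k$ in which $x$ equals $\xi$ on $J$, and set $p_{\xi}(k):=0$ for $k\notin[0,\bar k]$. Replacing $\xi$ by $\xi'$ is a bijection between configurations which changes the charge by a fixed integer $s$. Hence
\[
M:=P|\xi'\rangle\langle\xi|P=\sum_{k}\alpha(k)|k+s\rangle\langle k|\ ,\qquad\alpha(k):=\sqrt{p_{\xi}(k)\,p_{\xi'}(k+s)}\ .
\]
The only possibly nonzero entries of $[M,A]$ are $\langle k+s+1|[M,A]|k\rangle=\alpha(k+1)-\alpha(k)$.

At charge $k$, the integer $x$ is uniformly distributed on $[0,k]$ if $k\leq Q-1$, and on $[k-Q+1,Q-1]$ if $k\geq Q-1$. Consecutive intervals differ by one point. If the larger one has $i$ points, then $p_{\xi}$ changes by at most $1/i$. Including the two boundary jumps,
\[
\sum_{k\in\mathbb{Z}}|p_{\xi}(k+1)-p_{\xi}(k)|\leq2+2\ln Q\leq4L\ .
\]
Since $|\alpha-\alpha'|^{2}\leq|\alpha^{2}-\alpha'^{2}|$ for $\alpha,\alpha'\geq0$, it follows that $\Vert[M,A]\Vert_{2}^{2}\leq8L$. Thus $\Vert[PSP,A]\Vert_{2}^{2}\leq4^{r}\cdot8L$. Finally $|\mathcal{S}|\leq(3n)^{r}$, and we arrive at
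\[
\gamma\leq\frac{\EE(A)}{\langle A,A\rangle_{\rho}}\leq\frac{(3n)^{r}}{2}\Big(\frac{8\e\,4^{r}L}{\bar k}+2\e^{1-20n}\Big)\leq Cn^{r+1}2^{-L}\ .
\]
\end{proof}

As $n=(b+1)L$, Lemmata \ref{lemma lower} and \ref{lemma upper} prove Theorem \ref{thm example}. The same chain also tests the dependence on $m$ in Theorem \ref{thm gap}.

\begin{corollary}[Optimality of the linear loss]\mbox{}\newline
There are a finite set $\FF$ of interactions and $\FF$--Hamiltonians with arbitrarily large numbers $m$ of terms such that, for the one--qubit Pauli jumps and a suitable temperature,
\[
\gamma\leq C\,\frac{(\ln m)^{9}}{m}\,\gamma_{\pop}\qquad\text{and}\qquad\gamma_{\pop}>0\ .
\]
\end{corollary}

\begin{proof}
Take $r=1$. Replacing $(H,\beta)$ by $(H/\omega,\beta\omega)$ does not change the generator (\ref{Davies}). The numbers $1/\omega\leq CL^{3}Q$ and $\delta/\omega=40nQ$ are integers, and the operators $h_{j}$ with $j\geq5$ are translates of each other. By (\ref{def H}), $H/\omega$ is thus an $\FF$--Hamiltonian for a set $\FF$ independent of $L$, with $Q\leq m\leq CL^{4}Q$ terms. Theorem \ref{thm example} gives $\gamma/\gamma_{\pop}\leq CL^{5}/Q$.
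\end{proof}

\begin{remark}[Mixing times and temperature]\mbox{}\newline
The mixing times of the chain are separated as well. For self--adjoint $A\in\DD$,
\[
\Vert T_{t}A-\Tr(\rho A)\one\Vert\leq\Vert\rho^{-1}\Vert^{1/2}\e^{-\gamma_{\pop}t}\,\osc(A)\ ,
\]
and $\ln\Vert\rho^{-1}\Vert\leq n+\beta\Vert H\Vert\leq Cn^{4}$. Hence $t_{\pop}\leq Cn^{7}$. Testing with a self--adjoint eigenvector of $\LL$ gives $t_{\mix}\geq\gamma^{-1}\ln2\geq c\,n^{-r-1}2^{L}$. Our construction uses an inverse temperature growing with $n$. We do not know whether an exponential separation is possible at a fixed temperature for bounded interactions on a graph of bounded degree.
\end{remark}

\section{Appendix\label{sec appendix}}

This section contains the two proofs omitted in Section \ref{sec example}.

\subsection{Proof of Lemma \ref{lemma martingale}\label{sec martingale}}

We use Nachtergaele's martingale method \cite{Nachtergaele}. Let $\tilde P_{j}:=\one-h_{j}$ and $\Delta_{j}:=P_{j-1}-P_{j}$. The $\Delta_{j}$ are mutually orthogonal projections, and $\sum_{j\leq\ell}\Delta_{j}=\one-P_{\ell}$.

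\medskip\noindent\textbf{1.} We first show that
\begin{equation}
\Vert\tilde P_{j}\Delta_{j}\Vert^{2}\leq1/8\ .
\label{overlap}
\end{equation}
For $j\leq5$ we have $\tilde P_{j}=P_{j}$, and the left side is zero. Let $j\geq6$. The operator $\tilde P_{j}\Delta_{j}$ vanishes unless $y_{1},\ldots,y_{j}$ are all in the code space, and it commutes with $N_{j}$. We fix the value of $N_{j}$ and regard vectors as functions on the configurations of $[1,j]$ with this charge, equipped with the uniform probability. Then $P_{j}$ is the expectation and $P_{j-1}$ is the conditional expectation given cell $j$. Likewise, $\tilde P_{j}$ is the conditional expectation given the cells $1,\ldots,j-5$. We must therefore prove $\Vert\tilde P_{j}f\Vert^{2}\leq\Vert f\Vert^{2}/8$ for every function $f$ of cell $j$ with mean zero.

Write the charge of the cells $j-4,\ldots,j$ as $2^{j-5}s$, with $0\leq s\leq62$. The first $j-5$ cells carry a charge smaller than $2\cdot2^{j-5}$. So $s$ takes at most two values, and they are consecutive. Given the first $j-5$ cells, the law $\mu_{s}$ of cell $j$ depends only on $s$.

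This law is explicit. For $s\leq15$, cell $j$ equals $00$. For $15\leq s\leq31$, the number of configurations of the five cells is $s+1$. Of these, $31-s$ have cell $j$ equal to $00$, and the others are shared equally between $01$ and $10$. The range $s\geq31$ follows by flipping all bits. The total variation distance between $\mu_{s}$ and $\mu_{s+1}$ is thus at most
\[
\max_{15\leq s\leq30}\Big(\frac{31-s}{s+1}-\frac{30-s}{s+2}\Big)=\frac{32}{16\cdot17}<\frac18\ .
\]

If $s$ takes only one value, then $\tilde P_{j}f=0$. Otherwise, let $\mu,\mu'$ be the two laws, let $p,1-p$ be their probabilities, and put $\bar\mu:=p\mu+(1-p)\mu'$. By the Cauchy--Schwarz inequality,
\[
\Vert\tilde P_{j}f\Vert^{2}=p(1-p)\Big|\sum(\mu-\mu')f\Big|^{2}\leq\Vert f\Vert^{2}\sum\frac{p(1-p)(\mu-\mu')^{2}}{\bar\mu}\ ,
\]
where the sums run over the support of $\bar\mu$. We have $\bar\mu\geq p(\mu-\mu')$ and $\bar\mu\geq(1-p)(\mu'-\mu)$. So the last sum is at most $(1-p)\sum(\mu-\mu')_{+}+p\sum(\mu'-\mu)_{+}$, which equals the total variation distance. This proves (\ref{overlap}).

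\medskip\noindent\textbf{2.} The projection $\tilde P_{j}$ commutes with $P_{j-5}$, and $P_{j}\tilde P_{j}=P_{j}$. Hence the range of $\tilde P_{j}\Delta_{j}$ lies in the range of $P_{j-5}-P_{j}$. For any $\psi$,
\[
\Vert\Delta_{j}\psi\Vert^{2}=\langle h_{j}\psi,\Delta_{j}\psi\rangle+\langle(P_{j-5}-P_{j})\psi,\tilde P_{j}\Delta_{j}\psi\rangle\ ,
\]
and (\ref{overlap}) gives
\[
\Vert\Delta_{j}\psi\Vert\leq\Vert h_{j}\psi\Vert+8^{-1/2}\Vert(P_{j-5}-P_{j})\psi\Vert\ .
\]
Each $\Delta_{i}$ occurs in at most five of the projections $P_{j-5}-P_{j}$. Taking the Euclidean norm over $j\leq\ell$, we obtain
\[
\Vert(\one-P_{\ell})\psi\Vert\leq\langle\psi,H_{\ell}\psi\rangle^{1/2}+\sqrt{5/8}\ \Vert(\one-P_{\ell})\psi\Vert\ .
\]
The lemma follows because $1-\sqrt{5/8}>1/5$.\hfill$\Box$

\subsection{Proof of Lemma \ref{lemma band}\label{sec band}}

Let
\[
\mathcal{Q}:=\sum_{0\leq k<k'\leq\bar k}R_{kk'}(F(k)-F(k'))^{2}\ .
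\]
By (\ref{Pauli}) and (\ref{weights}), $\pi_{0}\mathcal{Q}\leq\e\,\EE(F)$. It thus suffices to find $F_{1}$ with $\sum_{k}(F(k)-F_{1})^{2}\leq CL\mathcal{Q}$.

We only use the matrices $X$ on the qubits $x_{j}$. Put $w:=2^{j-1}$. Let $\mathfrak{n}(k)=1+\min\{k,\bar k-k\}$ be the number of configurations of charge $k$, and let $\mathfrak{n}_{j}(k)$ be the number of those with $x_{j}=0$. Since $G\geq\e^{-1}$ inside the band,
\begin{equation}
R_{k,k+w}\geq\frac{\mathfrak{n}_{j}(k)^{2}}{\e\,\mathfrak{n}(k)\,\mathfrak{n}(k+w)}\ .
\label{rates}
\end{equation}
At least half of the integers in $[0,k]$ have $j$th bit zero. For $k+w\leq Q-1$ this gives
\[
R_{k,k+w}\geq\frac{k+1}{4\e\,(k+w+1)}\ .
\]

Let $F_{1}$ be the mean of $F$ on $[0,Q-1]$. The expansion in the Haar basis reads
\[
\sum_{k=0}^{Q-1}(F(k)-F_{1})^{2}=\sum_{w}\sum_{a}\frac{1}{2w}\Big(\sum_{k=a}^{a+w-1}\big(F(k+w)-F(k)\big)\Big)^{2},
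\]
where $w\in\{1,2,4,\ldots,Q/2\}$ and $a$ runs over the multiples of $2w$ in $[0,Q-1]$. We apply the Cauchy--Schwarz inequality with the weights $R_{k,k+w}$ and use
\[
\sum_{k=a}^{a+w-1}\frac{k+w+1}{k+1}\leq w(2+\ln w)\leq2wL\ .
\]
Each pair $(k,k+w)$ occurs at most once, so $\sum_{k=0}^{Q-1}(F(k)-F_{1})^{2}\leq4\e L\mathcal{Q}$.

Flipping all bits $x_{j},y_{j}$ maps $|k\rangle$ to $|\bar k-k\rangle$ and commutes with the jumps that we use. The same bound therefore holds on $[Q-1,\bar k]$, with the mean $F_{2}$ of $F$ on this interval.

It remains to compare the two means. Take $j=L$, $w=Q/2$ and $Q/2\leq k\leq Q-1$. Then $\mathfrak{n}_{L}(k)=Q/2$, and (\ref{rates}) gives $R_{k,k+w}\geq1/(4\e)$. Moreover, $k+w\in[Q-1,\bar k]$. Write
\[
F_{1}-F_{2}=(F_{1}-F(k))+(F(k)-F(k+w))+(F(k+w)-F_{2})\ .
\]
Squaring and summing over these $Q/2$ values of $k$ yields $Q(F_{1}-F_{2})^{2}\leq CL\mathcal{Q}$. Together with the bounds on the two intervals, this proves the lemma.\hfill$\Box$

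\end{document}
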